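# Explicit Time-Invariant Streaming Codes for Arbitrary Erasure Patterns: Constructions and Near-Optimality

Claude

*Autonomous unpublished manuscript*

**Abstract**—Random convolutional codes let a receiver recover a source stream as soon as enough packets have arrived, whatever the erasure pattern. The explicit convolutional codes known to do this for all delays up to $T$ need packets of size polynomial in $T$. We construct binary time-invariant convolutional codes of any rate $R$, with packets of $O(\log^5T)$ bits, that correct any fraction of erased packets below $1-R-\epsilon$ at every delay up to $T$. The constant $1-R$ is best possible. Any given streaming code can be embedded in such a code with its deadlines unchanged, at an arbitrarily small cost in rate. We also construct a single binary convolutional code, of fixed packet size and rate as close to one as desired, that corrects $\Omega(\ell^{1-\epsilon})$ erasures with delay $\ell$ for every $\ell$. The best earlier explicit bound we know of for such a code has order $\sqrt\ell$.

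**Index Terms**—Streaming codes, convolutional codes, column distance, tree codes, erasure channels, delay-constrained coding.

## I. Introduction

A code for a live source must encode causally, and its decoder must release packets in order and with little delay. The delay that is needed depends on the channel, which the sender seldom knows. One would like a single encoder whose delay adjusts to the losses that actually occur.

Martinian [2] found the best rate for a given burst length and deadline. Badr, Khisti and Martinian [1] built time-invariant convolutional codes that serve two burst lengths with two different delays, and asked for similar codes on more general channels. Later work treats other pairs of bursts [3], and bursts or isolated erasures under one deadline [4].

Each of these codes is designed for a short list of erasure patterns. For general patterns, the benchmark in [1] is the random linear code, which decodes once the received information has caught up with the source. In coding terms, its column distances grow at the largest possible speed. Time-invariant codes with linearly growing column distances are known to exist [5], [6], but the proofs use exhaustive search or random choice. The explicit ones come from superregular matrices [7], [8] and need packets of polynomially many bits in the largest delay $T$. For fixed packet size, the best explicit growth we know of has order $\sqrt\ell$, from self-orthogonal codes [9].

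We improve both bounds.

- Theorem 1 reduces the packet size to $O(\log^5T)$ bits, with column distances optimal up to $\epsilon\ell$. Corollary 1 embeds any given code, such as those of [1]–[4], in a code of this kind.
- Theorem 2 raises the exponent for fixed packet size from $1/2$ to $1-\epsilon$, using $O(\log(1/\epsilon))$ parity bits per packet.

We do not obtain linear growth and fixed packet size together. That problem remains open.

Without time invariance, these objects are Schulman's tree codes [10]. After progress in [11], [12], explicit tree codes of constant rate and distance over a fixed alphabet were recently given by Dittmer and Ostrovsky [13] and by Wang [14]. To our knowledge neither claims time invariance. Constructions in the style of [11] cut time into fixed blocks, and making them time-invariant by running all phases in parallel multiplies the packet size by the period. The convolutional candidate of Moore and Schulman [15] rests on a conjecture. Zhu and Chen [16] build trellis codes with nearly optimal distance profiles and ask for convolutional ones over small fields. They count symbols rather than packets, so our results do not settle their question.

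Several ingredients are borrowed. Lemma 1 is a variant of the constructions in [8], [12], [17]. Lemmas 3 and 4 adapt the distance amplification of [18], iterated as in [19], to an encoder that has no blocks. Lemma 5 combines the delayed parities of [1] with shifts like those of [12], and we claim no priority over [13], [14] for that step. The multiplier argument of Lemma 6, in which time invariance is itself the main tool, appears to be new.

## II. System Model

A stream is a power series $s=\sum_{t\ge0}s[t]D^t$ whose coefficients are binary row vectors, called packets. Streams vanish at negative times. An $(n,k)$ code is a matrix $G\in\mathbb F_2[[D]]^{k\times n}$. It maps the source $s$ to $x=sG$ and has rate $k/n$. The channel erases whole packets.

Let $\mathrm{wt}_\ell(x)$ be the number of times $t<\ell$ with $x[t]\ne0$. The column distances of $G$ are
$$d_\ell(G)=\min\{\mathrm{wt}_\ell(sG): s[0]\neq0\}.$$
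By linearity and time invariance, they control decoding as follows.

**(D)** If the source packets before time $t$ are known, and fewer than $d_\ell$ packets are erased in $[t,t+\ell)$, then the received packets in that window determine $s[t]$. Gaussian elimination finds it.

**Definition 1.** Let $K$ be a nondecreasing function. A pair $(\rho,\delta)$ is *attainable with threshold $K$* if, for all $L\ge2$ and $k\ge K(L)$, there is an $(n,k)$ code with $n\le\rho k$ and $d_\ell\ge\delta\ell$ for all $\ell\le L$. Its first $L$ coefficients must be computable in time polynomial in $L$ and $k$. We call $L$ the *horizon*.

Padding packets with zeros does not reduce any $d_\ell$. Padding $k$ bits so that they split into $g$ equal pieces costs a factor of at most $1+\eta$ when $k\ge g/\eta$. We do this without further comment.

Logarithms are to base 2. In Sections IV and VI we fix $T\ge2$ and $0<\eta\le1/10$. The constant in $O(\eta)$ is absolute. Other constants, including those written $c$, may depend on $\eta$ but not on $T$.

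## III. Background: Codes for Short Horizons

**Lemma 1.** Let $R_0=k_0/n_0\in(0,1)$ and $\eta>0$. Then $((1+\eta)/R_0,\,1-R_0)$ is attainable with threshold $O(L^2)$, where the constant depends on $n_0$ and $\eta$.

*Proof.* View $s[i]$ as $k_0$ polynomials $s_j[i]\in\mathbb F_2[z]$ of degree less than $\lceil k/k_0\rceil$. For $0\le a<n_0$ and $0\le j<k_0$, put $\alpha(t,a)=k_0(n_0t+a)$ and $\beta(i,j)=n_0(k_0i+j)$. Send the $n_0$ polynomials
$$x_a[t]=\sum_{0\le t-i<L}\ \sum_j z^{(\alpha(t,a)-\beta(i,j))^2}s_j[i].$$
Each exponent depends on $t$ and $i$ only through $t-i$, and is at most $(n_0k_0L)^2$. So the code is time-invariant and $n\le k/R_0+O(L^2)$.

Suppose that $s[0]\ne0$, and that $x$ vanishes on a set $Z\subseteq[0,\ell)$ with $|Z|\ge R_0\ell$, where $\ell\le L$. Let $b\ge1$ be least with $|Z\cap[0,b)|\ge R_0b$. Then
$$|Z\cap[\tau,b)|\ge R_0(b-\tau)\qquad(0\le\tau<b).\tag{1}$$
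Order the equations $x_a[t]=0$, $t\in Z\cap[0,b)$, by $\alpha$, and keep the last $k_0b$. Order the $k_0b$ unknowns $s_j[i]$, $i<b$, by $\beta$.

By (1), the order-preserving matching pairs each unknown of time $i$ with an equation of time $t\ge i$. It therefore contributes a nonzero term to the determinant. By the rearrangement inequality, this matching is the unique minimizer of $\sum(\alpha-\beta)^2$. The determinant is thus nonzero, which forces $s[0]=0$, a contradiction. ∎

## IV. Properties of Interleaved Codes

### A. Delay Sets

The first tool is the derandomized Alon–Roichman theorem [20] for cyclic groups.

**Lemma 2.** Let $b\ge1$, $0<\lambda<1$ and $M=\lceil8\lambda^{-2}\ln4b\rceil$. In time polynomial in $b$ and $1/\lambda$ one can find integers $a_0,\dots,a_{M-1}\in[0,b)$ with the following property. For $f:\mathbb Z_b\to[0,1]$, write $\|f\|=\sum_pf(p)$ and $\bar f(p)=\frac1M\sum_rf(p+a_r)$. Then for every $\theta>0$,
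$$\#\{p:\bar f(p)\ge\|f\|/b+\theta\}\le\lambda^2\|f\|/\theta^2.\tag{2}$$

*Proof.* Let $S_\xi$ be the sum of $e^{2\pi\mathrm i a_r\xi/b}$ over the $a_r$ chosen so far. Choose each new $a_r$ to minimize
$$\sum_{0<\xi<b}\ \sum_{\omega\in\{\pm1,\pm\mathrm i\}}\exp\big(\tfrac\lambda2\,\mathrm{Re}\,\omega S_\xi\big).$$
By Hoeffding's lemma, a uniform choice multiplies this sum by at most $e^{\lambda^2/8}$ in expectation. The final sum is therefore at most $4be^{M\lambda^2/8}$. This gives $\mathrm{Re}\,\omega S_\xi\le\lambda M/2$, and hence $|S_\xi|\le\lambda M$ with room for rounding errors. By Parseval's identity,
$$\sum_p(\bar f(p)-\|f\|/b)^2\le\lambda^2\sum_pf(p)^2\le\lambda^2\|f\|,$$
and (2) follows. ∎

### B. Spreading One Packet

Put $\zeta=\eta/\log T$.

**Lemma 3.** For every power of two $b\le T$ and every $k\ge c\log^4T$, there is an $(n,k)$ code with $n\le(1+O(\eta))k$ and $d_b\ge\zeta b/4$.

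*Proof.* The code is a cascade of stages, one for each $b'=1,2,4,\dots,b/2$.

Stage $b'$ uses the delay set for modulus $b'$ and $\lambda=\zeta/4$, which has size $M=O(\log^3T)$. Let its input packets have $k'\ge k$ bits. It encodes each packet into $M$ pieces by a Reed–Solomon code of distance $\lceil\zeta M\rceil$ and dimension $\kappa>(1-\zeta)M$, over the field with $2^{\lceil k'/\kappa\rceil}$ elements. It then delays piece $r$ by $a_r$. Different pieces occupy different coordinates, so they cannot cancel.

Since $k'\ge\max(M\log M,\,M/\zeta)$, the field is large enough and the packet grows by a factor of at most $1+3\zeta$. The whole cascade costs a factor of at most $e^{3\eta}$.

We claim that if the input of stage $b'$ has $\mathrm{wt}_{b'}\ge\zeta b'/4$, then its output has $\mathrm{wt}_{2b'}\ge\zeta b'/2$. The hypothesis holds for $b'=1$, so the lemma follows by induction.

Let $X\subseteq[0,2b')$ be the set of nonzero output times, and suppose $|X|<\zeta b'/2$. Let $f$ be the indicator of $X\bmod b'$. Every nonzero input time $p<b'$ satisfies $\bar f(p)\ge\zeta\ge\|f\|/b'+\zeta/2$. By (2) there are at most $|X|/4<\zeta b'/4$ such times, a contradiction. ∎

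### C. Stretching a Short Code

**Lemma 4.** Let $(\rho,\delta)$ be attainable with threshold $K$, where $\delta>\eta$. Let $b\le T$ be a power of two and let $\Lambda\ge2$ be an integer. There is $M=O(\log^2T)$ such that, for every $k\ge c\log^4T+M\,K(\Lambda M)$, some $(n,k)$ code has $n\le(1+O(\eta))\rho k$ and
$$d_\ell\ge(\delta-\eta)\ell-3b\qquad(\ell\le\Lambda b).$$

*Proof.* Take the delay set for modulus $b$ and $\lambda=\eta\sqrt\zeta/4$, and let $M$ be its size. Apply Lemma 3 to the source to get a stream $y$. Cut each packet of $y$ into $M$ equal pieces.

For $0\le p<b$, let *thread $p$* be the sequence whose term $Mj+r$ is piece $r$ of $y[p+bj]$. Encode every thread with the same code $H$, of horizon $\Lambda M$, supplied by Definition 1. Send term $Mj+r$ of encoded thread $p$ in coordinate $r$ at time $p+bj+a_r$.

This encoder is causal and time-invariant. Indeed, writing $y_{r'}$ for the stream of pieces numbered $r'$, coordinate $r$ of the output equals
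$$D^{a_r}\sum_{r'}y_{r'}\sum_{j\ge0}H[Mj+r-r']\,D^{bj}.$$

Let $s[0]\ne0$. We may assume $\ell\ge3b$. Put $J=\lfloor\ell/b\rfloor-1$, let $X$ be the set of nonzero output times in $[0,(J+1)b)$, and define
$$f(p)=|X\cap(p+b\mathbb Z)|/(J+1).$$
At least $\zeta b/4$ times $p<b$ have $y[p]\ne0$. By (2), at most $\zeta b/16$ residues have $\bar f(p)\ge\|f\|/b+\eta$. So we can fix $p<b$ with
$$y[p]\neq0\quad\text{and}\quad\bar f(p)<\frac{|X|}{(J+1)b}+\eta.$$

Thread $p$ has a nonzero term among its first $M$. Its encoding therefore has at least $\delta M(J-1)$ nonzero terms among its first $MJ$. All of these are sent before time $(J+1)b$. Those in coordinate $r$ are sent at distinct times congruent to $p+a_r$ modulo $b$. Hence $\bar f(p)\ge\delta(J-1)/(J+1)$, and
$$|X|\ge\delta(J-1)b-\eta(J+1)b\ge(\delta-\eta)\ell-3b.\qquad∎$$

## V. Example

Lemma 4 serves one range of delays. Sending a separate code for each range would ruin the rate, so the codes have to be added together. We first show how to add two.

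Let $G_0$ be designed for a deadline $T_0$. Let $G_1$ be a long-horizon code delayed by $T_0+1$. The sum $s(G_0+G_1)$ still meets the deadline $T_0$, because $G_1$ is silent until then. This is the idea behind the interference-avoidance scheme in [1]. After a single burst, the contribution of $G_0$ can soon be computed and removed. Under scattered erasures it cannot.

Instead, split the source into sub-streams $s_0,s_1,s_2$ and send
$$x_0=s_0G_0,\qquad x_1=s_1G_0+s_0G_1,\qquad x_2=s_2G_0+s_1G_1,\qquad x_3=s_2G_1.$$
Suppose the sub-streams first become nonzero at times $0<t_1<t_2$. Before $t_1$ we have $x_1=s_0G_1$. From $t_1$ until $t_2$ we have $x_2=s_1G_1$. From $t_2$ onward we use $x_3=s_2G_1$. At every time, some coordinate shows a codeword of $G_1$ free of interference. The price is a factor $3/4$ in rate and three start-up delays.

## VI. Construction of Nearly Optimal Codes

**Theorem 1.** Let $0<R<1$ and $\epsilon>0$. There is $c=c(R,\epsilon)$ such that, for all $T\ge2$ and $k\ge c\log^5T$, one can construct in time polynomial in $T$ and $k$ a binary time-invariant $(n,k)$ code with $k/n\ge R$ and
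$$d_\ell\ge(1-R-\epsilon)\ell\qquad(1\le\ell\le T).$$
Every code of rate at least $R$ has $d_\ell\le(1-R)\ell+1$.

### A. Converse

We use the standard periodic erasure channel. Let $e=d_\ell-1\ge0$, and erase the first $e$ packets in each period of length $\ell$. Every window of length $\ell$ contains exactly $e$ erasures, so by (D) all source packets are recovered in turn. Thus $j\ell$ source packets are determined by $(j+1)(\ell-e)$ channel packets. Letting $j\to\infty$ gives $k\ell\le n(\ell-e)$, as required.

### B. Superposition

Given $(n,k)$ codes $G_0,\dots,G_{m-1}$, called layers, their *$V$-fold superposition* maps sub-streams $s_0,\dots,s_{V-1}$ to
$$x_u=\sum_js_{u-j}G_j\qquad(0\le u\le V+m-2).$$
Sub-streams with index outside $[0,V)$ are zero. This is a $((V+m-1)n,\,Vk)$ code.

**Lemma 5.** Fix $\ell$ and $J$. Suppose that $G_j\equiv0\pmod{D^\ell}$ for all $j>J$, and that $d_{\ell'}(G_J)\ge\delta\ell'-\Delta$ for all $\ell'\le\ell$, where $\Delta\ge0$. Then the superposition has $d_\ell\ge\delta\ell-V\Delta$.

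*Proof.* Let $\tau_v$ be the first time at which one of $s_v,\dots,s_{V-1}$ is nonzero, capped at $\ell$, and put $\tau_V=\ell$. If the source is nonzero at time 0, then $0=\tau_0\le\dots\le\tau_V=\ell$.

Suppose $\tau_v<\tau_{v+1}$. Then $s_v$ starts exactly at $\tau_v$. Consider $x_{v+J}$ before time $\tau_{v+1}$. Its terms with $j>J$ vanish by hypothesis. Its terms with $j<J$ vanish because they involve sub-streams of index greater than $v$. So it equals $s_vG_J$ there, and it has at least $\delta(\tau_{v+1}-\tau_v)-\Delta$ nonzero packets in $[\tau_v,\tau_{v+1})$. Summing over these disjoint intervals gives the bound. ∎

### C. Code Construction

**Proposition 1.** If $(\rho,\delta)$ is attainable with threshold $K$ and $\delta>2\eta$, then $((1+O(\eta))\rho,\ \delta-2\eta)$ is attainable with threshold
$$K'(T)=c\log^5T+c\log^3T\cdot K(\lceil c\log^cT\rceil).$$

*Proof.* Put $q=\lceil1/\eta\rceil+1$ and $V=\lceil(\log T+2)/\eta\rceil$. Let $\Gamma$ be the least power of two with $\Gamma\ge4V/\eta$, and put $\Lambda=\Gamma^q=O(\log^qT)$. The code is built in three steps.

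- **Layers.** Let $H$ be the given code of horizon $\Lambda$. For each $a\ge0$ with $\Gamma^a\le T$, let $E_a$ be the code of Lemma 4 with $b=\Gamma^a$, multiplied by $D^{\Gamma^a}$. Then
$$d_{\ell'}(E_a)\ge(\delta-\eta)\ell'-4\Gamma^a\qquad(\ell'\le\Gamma^{a+q}).\tag{3}$$
All layers take the same input size $k''$, and their outputs are padded to a common size $(1+O(\eta))\rho k''$.
- **Branches.** For $0\le r<q$, branch $r$ is the $V$-fold superposition of $H,E_r,E_{r+q},E_{r+2q},\dots$, in this order. It has at most $\log T+2\le\eta V$ layers.
- **Combination.** Cut each source packet into $q-1$ parts of $Vk''$ bits, and append their sum as a last part. Encode part $r$ with branch $r$, and send all the outputs side by side.

The total expansion is $(1+O(\eta))\rho$. The layers exist once $k''\ge c\log^4T+M\,K(\Lambda M)$ for a suitable $M=O(\log^2T)$. Since $(q-1)V=O(\log T)$, this gives the stated threshold. Every step takes polynomial time.

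Now let $s[0]\ne0$ and $\ell\le T$. Choose $a$ with $\Gamma^a\le\ell<\Gamma^{a+1}$. The $q$ parts sum to zero, so at least two of them are nonzero at time 0. One of these has index $r\not\equiv a\pmod q$. We bound the weight of branch $r$ alone. Every $E_{a'}$ with $a'>a$ vanishes modulo $D^\ell$.

If $r>a$, only the layer $H$ remains, and $\ell\le\Lambda$. Lemma 5 gives weight at least $\delta\ell$.

Otherwise the last remaining layer is $E_{a'}$ with $a-q<a'\le a-1$. Then $\ell\le\Gamma^{a'+q}$, so (3) and Lemma 5 give weight at least
$$(\delta-\eta)\ell-4V\Gamma^{a-1}\ge(\delta-2\eta)\ell.\qquad∎$$

*Proof of achievability in Theorem 1.* We may assume $R+\epsilon<1$. Choose a rational $R_0\in(R,R+\epsilon/2)$. Start from Lemma 1 and apply Proposition 1 twice.

The first application gives threshold $(\log T)^{O(1)}$, with an exponent that depends on $\eta$. The second gives
$$O\big(\log^5T+\log^3T\,(1+\log\log T)^{O(1)}\big)=O(\log^5T).$$
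The pair attained is $((1+O(\eta))/R_0,\ 1-R_0-4\eta)$. For small $\eta$, the rate is at least $R$ and the relative distance is at least $1-R-\epsilon$. ∎

### D. Decoding

Put $\delta=1-R-\epsilon$, and let $t$ be the oldest source packet not yet recovered. Let $\ell$ be least such that $[t,t+\ell)$ contains fewer than $\delta\ell$ erasures, and suppose $\ell\le T$.

By minimality, every suffix of this window also has erasure fraction below $\delta$. Repeated use of (D) then recovers all of $s[t],\dots,s[t+\ell-1]$ by the end of the window. This is the information-debt rule that [1] uses to model random linear codes, with $R+\epsilon$ in place of $R$.

**Note on computational complexity.** For $k=O(\log^5T)$, the encoder consists of polylogarithmically many delay lines and small linear maps. It performs polylogarithmically many bit operations per packet. Decoding a window takes time polynomial in $\ell$ and $k$.

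### E. Embedding a Given Code

**Corollary 1.** Let $G^0$ be any $(n_0,k_0)$ code of rate $R\in(0,1)$. Let $T_0\ge0$, $T\ge2$ and $\epsilon>0$. There is a time-invariant code of rate at least $R-\epsilon$, with packets of $O_{R,\epsilon}(n_0+\log^5T)$ bits, that has both of the following properties.

1. Whenever $G^0$ recovers a source packet from the earlier ones with some delay at most $T_0$, the new code does so with the same delay under the same erasure pattern.
2. For all $\ell\le T$, we have $d_\ell\ge(1-R-\epsilon)\ell-\lceil1/\epsilon\rceil(T_0+1)$.

*Proof.* Let $k$ be the least multiple of $k_0$ allowed by Theorem 1. Let $G_0$ be $k/k_0$ parallel copies of $G^0$. Let $G_1$ be the code of Theorem 1, padded to $k/R$ output bits and multiplied by $D^{T_0+1}$. Take their $V$-fold superposition with $V=\lceil1/\epsilon\rceil$, which has rate $RV/(V+1)$.

Modulo $D^{T_0+1}$ this code consists of parallel copies of $G^0$, which proves the first property. Lemma 5 with $J=1$ and $\Delta=T_0+1$ proves the second. ∎

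## VII. Packets of Fixed Size

We now keep the packet size fixed and remove the horizon.

**Theorem 2.** For every $0<\epsilon\le1/2$ there is $r=O(\log(1/\epsilon))$ with the following property. For every $k\ge1$ there is a systematic binary time-invariant $(k+2r,k)$ code with
$$d_\ell\ge c\,\ell^{1-\epsilon}\qquad\text{for all }\ell\ge1,$$
where $c=c(k,\epsilon)>0$. Its first $\ell$ coefficients are computable in time polynomial in $\ell$.

### A. One Parity Stream

The *$P$-block* of index $i$ is the interval $[iP,(i+1)P)$. A stream *occupies* a block if it is nonzero somewhere in it.

Let $h,N,P$ be positive integers with $P>4h^3N^3$. For an $h$-tuple $y=(y_0,\dots,y_{h-1})$ of binary streams, define
$$y^+=\Big(y,\ \sum_vy_vg_v\Big),\qquad g_v=\sum_{x=0}^{N-1}D^{Px+(hx+v)^2}.$$
The polynomials $g_v$ have degree less than $NP$.

We want to treat each $P$-block as a polynomial and compare lowest terms, as in Lemma 1. The obstacle is that shifted blocks spill into their neighbours. A time-varying encoder could leave the end of each block empty, but ours cannot. We create the empty space in the analysis instead, by multiplying the input by a polynomial that depends on it.

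**Lemma 6.**

(a) If $y$ occupies the $NP$-block $j$, then $y^+$ occupies at least $N/(2h+2)$ of the $P$-blocks inside the $NP$-blocks $j-2,\dots,j+1$.

(b) If $y[0]\ne0$ and $N'\le N$, then $y^+$ occupies at least $N'/(2h+2)$ of the $P$-blocks $0,\dots,N'-1$.

*Proof.* We prove (a) first. Let $\nu$ be the number of occupied $P$-blocks in the stated region. If $y$ occupies every $P$-block inside the $NP$-block $j-1$, then $\nu\ge N$ and we are done. Otherwise take an unoccupied one, and let $t_0$ be the first later time with $y[t_0]\ne0$. Then $y$ vanishes on $[t_0-P,t_0)$, and $t_0<(j+1)NP$.

**Step 1: choose the multiplier.** We seek a polynomial $\phi$ of degree less than $P$ such that $Y=\phi y$ vanishes on the last $(hN)^2$ positions of each of the $4N$ $P$-blocks in the region. These are $4h^3N^3<P$ homogeneous linear conditions on $P$ coefficients, so a nonzero $\phi$ exists.

Let $D^e$ be the lowest term of $\phi$. Then $Y[t_0+e]=y[t_0]\ne0$. So $Y$ occupies a $P$-block $i_0$ with $(j-1)N<i_0\le(j+1)N$. All blocks with index in $[i_0-N,i_0+N)$ lie in the region.

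**Step 2: separate the blocks.** Put $Z=\sum_vY_vg_v=\phi\sum_vy_vg_v$. Write block $i$ of $Y_v$ as a polynomial $Y_{v,i}(z)$ of degree less than $P$, and likewise write block $t$ of $Z$ as $Z_t(z)$. Every shift $(hx+v)^2$ is less than $(hN)^2$, so by Step 1 nothing spills over. For $i_0\le t<i_0+N$ we therefore have
$$Z_t(z)=\sum_v\ \sum_{0\le t-i<N}z^{(h(t-i)+v)^2}Y_{v,i}(z).\tag{4}$$
Each of these $N$ sums has a nonzero summand, with $i=i_0$.

**Step 3: count the cancellations.** Label the pair $(v,i)$ by the integer $\beta=hi-v$. If $Y_{v,i}\ne0$, let $o_\beta$ be its lowest exponent. Put $\alpha=ht$. The nonzero summands of (4) are those with $0\le\alpha-\beta<hN$ and $Y_{v,i}\neq0$, and their lowest exponents are $o_\beta+(\alpha-\beta)^2$. If one label uniquely minimizes this quantity, then $Z_t\ne0$.

Let $\alpha<\alpha'$, and let $\beta$ and $\beta'$ be minimizers for $\alpha$ and $\alpha'$ respectively. Suppose $\beta'<\beta$. Then both labels appear in both sums. Adding the two minimality inequalities gives $(\alpha'-\alpha)(\beta-\beta')\le0$, which is false. Hence $\beta\le\beta'$.

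It follows that the largest minimizer strictly increases from one value of $t$ with a tie to the next. Let $\sigma$ be the number of nonzero $Y_{v,i}$ with $|i-i_0|<N$. There are at most $\sigma$ ties, so at least $N-\sigma$ of the $Z_t$ are nonzero.

**Step 4: remove the multiplier.** Since $\deg\phi<P$, the product of $\phi$ and a stream occupies block $i$ only if the stream occupies block $i$ or $i-1$. Thus $\sigma\le2h\nu$ and $N-\sigma\le2\nu$. This proves (a).

For (b), take $t_0=0$ and impose the conditions of Step 1 on blocks $0,\dots,N'-1$. Then $i_0=0$. Steps 2–4 apply with $t$ and $i$ restricted to $[0,N')$, and give $N'\le(2h+2)\nu$. ∎

### B. Iteration

**Lemma 7.** Let $0<\theta<1$, $r=\lceil\log_{5/4}(1/\theta)\rceil$ and $k\ge1$. There is $c_1>0$ such that, for every sufficiently large power of two $P$, one can construct in polynomial time a $k\times r$ polynomial matrix $C_P$ of degree at most $2P$ with the following property. Whenever $s[0]\ne0$ and $1\le\ell\le P$,
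$$\mathrm{wt}_{3\ell}\big((s,\ sC_P)\big)\ge c_1\ell/P^\theta.$$

*Proof.* Put $P_0=P$ and $\log P_i=\lceil\frac45\log P_{i-1}\rceil$, and let $N_i=P_{i-1}/P_i$. Then $P_r\le32P^\theta$. Also $N_i\le P_{i-1}^{1/5}$ and $P_i\ge P_{i-1}^{4/5}$. So for large $P$ we have $N_i\ge2$ and $P_i>4(k+r)^3N_i^3$ for all $1\le i\le r$.

Set $y^{(0)}=s$. Obtain $y^{(i)}$ from $y^{(i-1)}$ by the operation $y\mapsto y^+$ with parameters $(h,N,P)=(k+i-1,N_i,P_i)$. Then $y^{(r)}=(s,sC_P)$ for a matrix $C_P$ of degree at most $\sum_iP_{i-1}\le2P$.

We show that $\mathrm{wt}_{3\ell}(y^{(r)})\ge(8(k+r))^{-r}\ell/P_r$. This is trivial if $\ell<P_r$. Otherwise choose $i$ with $P_i\le\ell\le P_{i-1}$. By Lemma 6(b) with $N'=\lfloor\ell/P_i\rfloor$, the stream $y^{(i)}$ occupies at least $\ell/(4(k+r)P_i)$ of the $P_i$-blocks inside $[0,\ell)$.

At each later step $i'$, apply Lemma 6(a) to every occupied $P_{i'-1}$-block counted so far. Each $P_{i'}$-block is counted at most four times. So the count is multiplied by at least $N_{i'}/(8(k+r))$, while the window grows by $P_{i'-1}$. The total growth is at most $2P_i\le2\ell$, which proves the bound. ∎

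### C. Code Construction

*Proof of Theorem 2.* Put $\gamma=\lceil2/\epsilon\rceil$, $\theta=\gamma^{-2}$ and $Q_a=2^{\gamma^a}$. Take $r$ from Lemma 7, so that $r=O(\log(1/\epsilon))$. Fix $a_0\ge1$ so large that the lemma applies to every $Q_a$ with $a\ge a_0$. Define
$$G=\big[\,I\ \big|\ C^{(0)}\ \big|\ C^{(1)}\big],\qquad C^{(j)}=\sum_{a\ge a_0,\ a\equiv j\ (\mathrm{mod}\ 2)}D^{Q_a}C_{Q_{a+1}}.$$
Only terms with $Q_a<\ell$ affect the first $\ell$ coefficients. These terms have $Q_{a+1}<\ell^\gamma$, so they are computable in polynomial time.

Let $s[0]\ne0$ and $Q_a\le\ell\le Q_{a+1}$, where $a\ge a_0$. Put $W=\mathrm{wt}_{4\ell}(sG)$. Since $G$ is systematic, $\mathrm{wt}_{4\ell}(s)\le W$.

Consider the matrix $C^{(j)}$ that contains term $a$. Its later terms vanish modulo $D^{4\ell}$, because $Q_{a+2}\ge4Q_{a+1}$. Its earlier terms have degree at most $3Q_{a-1}$, so their product with $s$ has at most $(3Q_{a-1}+1)W$ nonzero packets before time $4\ell$. Since $Q_a+3\ell\le4\ell$, we obtain
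$$\mathrm{wt}_{3\ell}(sC_{Q_{a+1}})\le W+(3Q_{a-1}+1)W.$$

Now apply Lemma 7, noting that $Q_{a+1}^\theta=Q_{a-1}$. It gives $c_1\ell/Q_{a-1}\le6Q_{a-1}W$. As $Q_{a-1}\le\ell^{1/\gamma}$,
$$W\ge\tfrac{c_1}6\,\ell^{1-2/\gamma}\ge\tfrac{c_1}6\,\ell^{1-\epsilon}.$$
This bounds $d_{4\ell}$ for all $\ell\ge Q_{a_0}$. The column distances are nondecreasing and $d_1=1$, so the theorem follows after reducing the constant. ∎

## VIII. Conclusion

We have given explicit time-invariant streaming codes whose delay adapts to every erasure pattern. With polylogarithmic packets they match the information-debt rule up to an arbitrarily small gap in rate, and they can retain the deadlines of any given burst code. With packets of fixed size, a single code corrects $\Omega(\ell^{1-\epsilon})$ erasures at every delay $\ell$.

The main remaining problem is an explicit time-invariant code of fixed packet size with $d_\ell=\Omega(\ell)$. The method of Section VII spends one parity stream on each refinement of scale, and we do not see how to reuse these streams. Our distance bounds also give error correction, but we have shown efficient decoding only for erasures. The constants in both constructions are large, and practical parameters remain to be found.
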